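\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}

\title{Chirality of Symmetric Unions with Several Twist Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
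K\"ose showed that a symmetric union with one twist region is amphichiral only when it is the connected sum of a knot and its mirror image. We prove the same for any number of twist regions, provided that they have the same sign and at least three crossings each. For twists of mixed signs, we show that the twist numbers of a reduced diagram of an amphichiral knot sum to zero once they are large compared with the number of regions. We also show that the twist number of a nontrivial symmetric union with one region is a knot invariant. These results follow from an estimate for the Cheeger--Gromov invariant of the double branched cover which depends only on the twist numbers.
\end{abstract}

\maketitle

\section{Introduction}

Given a construction of knots, one would like to know which of its outputs are equivalent to their mirror images. The question is especially natural for \emph{symmetric unions}, introduced by Kinoshita and Terasaka \cite{KT57} and extended by Lamm \cite{La00}. The knot $(D_J\cup -D_J)(n_1,\dots,n_k)$ is obtained from a mirror-symmetric diagram of $J\#-J$ by inserting $n_1,\dots,n_k$ half twists at $k$ places on the axis. Only these twists break the symmetry. On the other hand, the knot is ribbon, so the signature and other concordance invariants cannot detect that the symmetry is broken.

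Kanenobu \cite{Ka86} showed that his knots $K_{p,q}$, which are symmetric unions of the figure-eight knot with two twist regions, are amphichiral exactly when $p+q=0$. Tanaka \cite{Ta15} constrained the Jones polynomial of an amphichiral symmetric union with one twist region, and K\"ose then settled the case of one region. Let us call $K$ a \emph{trivial union of $J$} if $K=J'\#-J'$, where $J'$ is obtained from $J$ by reversing the orientations of some connected summands. If $J$ is prime or unknotted, this just means $K=J\#-J$.

\begin{theorem}[\cite{Ko21}]\label{Kose}
The knot $(D_J\cup-D_J)(n)$ is amphichiral if and only if it is a trivial union of $J$.
\end{theorem}

The theorem is stated in \cite{Ko21} with $J'=J$; the remark after Lemma \ref{unlink} explains why we allow reversals. For several regions, K\"ose observed that the twist numbers in the known diagrams of amphichiral knots tend to cancel, and asked the following.

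\begin{question}[\cite{Ko21}]\label{Q}
Does every amphichiral symmetric union have a presentation whose twist numbers occur in pairs $(n,-n)$?
\end{question}

Symmetric unions with several regions have since been studied from other directions. Brejevs and Feller \cite{BF24} bound the number of regions from below, and Boileau, Kitano and Nozaki \cite{BKN26} exhibit a ribbon knot that is not a symmetric union. We know of no earlier chirality theorem for arbitrary diagrams with more than one region. The proof of Theorem \ref{Kose} compares two Dehn fillings of a composite knot exterior, using Tao's theorem \cite{Tao19} and JSJ-decompositions. With more regions one has to fill a link exterior, which may be hyperbolic. Neither that argument nor the recently announced proof of the purely cosmetic surgery conjecture for knots in $S^3$ \cite{OAI26} covers this situation.

We use instead the Cheeger--Gromov invariant $\rho(K)\in\mathbb R$ of the double branched cover $\Sigma(K)$, taken with respect to its universal cover. It changes sign under mirroring. Our main theorem extends Theorem \ref{Kose} to any number of twist regions.

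\begin{mainthm}\label{A}
Let $K=(D_J\cup-D_J)(n_1,\dots,n_k)$, where the $n_i$ all have the same sign. Suppose that $k=1$ or that $|n_i|\ge3$ for all $i$. Then $K$ is amphichiral if and only if it is a trivial union of $J$. If it is not a trivial union of $J$, then $\rho(K)$ is nonzero and has the sign of the $n_i$.
\end{mainthm}

\begin{corollary}
In a symmetric union diagram of a prime amphichiral knot in which every twist region has at least three crossings, both signs occur.
\end{corollary}

For twists of mixed signs we have to discount nugatory regions and regions that can be merged. We call a diagram without these \emph{reduced}; see Definition \ref{gons}. The bound below involves neither $J$ nor its diagram.

\begin{mainthm}\label{B}
Let $K$ have a reduced diagram $(D\cup-D)(n_1,\dots,n_k)$ with $n_0=\min|n_i|\ge3$. Then
\[
\bigl|\,3\rho(K)-(n_1+\dots+n_k)\bigr|\le\frac{4k-3}{n_0}.
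\]
In particular, if $K$ is amphichiral and $n_0\ge 4k-2$, then $n_1+\dots+n_k=0$.
\end{mainthm}

For two regions no reducedness is needed. We obtain Kanenobu's condition for every partial knot, and a positive answer to Question \ref{Q} for the prime knots with such diagrams.

\begin{mainthm}\label{C}
Let $K=(D_J\cup-D_J)(n_1,n_2)$ with $|n_1|,|n_2|\ge4$. If $K$ is amphichiral, then $n_1=-n_2$ or $K$ is a trivial union of $J$.
\end{mainthm}

For one region we compute $\rho$. Since the mirror image has twist number $-n$, this sharpens Theorem \ref{Kose} and gives a new proof of it.

\begin{mainthm}\label{D}
Suppose $K=(D_J\cup-D_J)(n)$ is not a trivial union of $J$. Then
\[
3\rho(K)=n+\frac1n-\sgn(n)\,\epsilon,
\]
where $\epsilon=0$ if $|n|\ge3$, $\epsilon\in\{0,\frac1{36}\}$ if $|n|=2$, and $0\le\epsilon\le\frac29$ if $|n|=1$. Hence all symmetric union diagrams of $K$ with one twist region have the same twist number.
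\end{mainthm}

We do not know whether Theorem \ref{A} holds when $k\ge2$ and some $|n_i|\le2$; the remark in Subsection \ref{S3.3} treats some of these diagrams.

The proofs draw on several earlier ideas. Meyerhoff and Neumann \cite{MN92} found the asymptotics of the $\eta$-invariant for long fillings of a fixed hyperbolic manifold. Cutting and pasting arguments for $\eta$- and $\rho$-invariants appear in \cite{MR90,CHH12}, and collapsing is used to compute them in \cite{CG85,Ro93}. Lemma \ref{short} is a small cancellation argument of a familiar kind. The fixed point in Lemma \ref{operator} is borrowed from the subordination theory of Belinschi, Mai and Speicher \cite{BMS17}.

\subsection*{Organization}
Section \ref{S2} describes the double branched cover and collects facts about $\rho$. Section \ref{S3} proves the basic estimate when one half of the cover contains no small essential disks, and deduces Theorem \ref{D}. Section \ref{S4} deals with such disks and proves Theorems \ref{A}, \ref{B} and \ref{C}.

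\section{Definitions and the set up}\label{S2}

\subsection{Symmetric unions}
Let $\tau$ be the reflection of $S^3$ in a sphere $\mathcal S$, and let $B_L$ be one of the balls bounded by $\mathcal S$. Start with a $\tau$-invariant diagram $D_J\#-D_J$ which meets $\mathcal S$ in two points. Here $-J$ is the mirror image of $J$ with reversed orientation. Let $B_1,\dots,B_k$ be disjoint invariant balls on the axis, each meeting the diagram in two vertical arcs exchanged by $\tau$. Giving the arcs in $B_i$ a total of $n_i\neq0$ half twists produces $(D_J\cup-D_J)(n_1,\dots,n_k)$. We write $\gamma_i\subset\partial B_i$ for the invariant horizontal circle around the two arcs. Knots are compared without regard to their orientation.

\subsection{Double branched covers and Dehn fillings}
By a \emph{pair} $(E,c)$ we mean a compact connected oriented 3-manifold $E$ with connected boundary $F$, together with disjoint essential circles $c=c_1\cup\dots\cup c_k\subset F$ which generate $H_1(E;\Z/2)$. Each $c_i$ carries a nonzero integer weight $n_i$, and $n_0=\min|n_i|$.

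Let $A_i\subset F$ be an annulus around $c_i$, let $P=F\setminus\bigcup\operatorname{int}A_i$, and let $X=E\cup_P\bar E$ be the double of $E$ along $P$. There is a retraction $X\to E$, which we call \emph{folding}. The double of $A_i$ is a torus $T_i\subset\partial X$. It has a positively oriented basis $(\mu_i,\lambda_i)$, where $\mu_i=c_i$ and $\lambda_i$ is the double of a spanning arc. Let $Y$ be the closed manifold obtained by filling each $T_i$ with a solid torus $V_i$ along $\mu_i+n_i\lambda_i$.

Since the image of $H_1(F;\Z/2)$ in $H_1(E;\Z/2)$ has dimension equal to the genus of $F$, the number $k$ is at least this genus. We call the pair \emph{balanced} if equality holds. Then $P$ is a sphere with $2k$ holes, and attaching 2-handles along $c$ gives a $\Z/2$-homology ball. The cocores double to a link $L=L_1\cup\dots\cup L_k$ in the double of this ball. Its exterior is $X$, its meridians are the $\mu_i$, and $Y$ is $\frac1{n_i}$-surgery on $L$. The reflection fixes the basis $\mu_1,\dots,\mu_k$ of $H_1(X;\Q)$ and reverses $\lambda_i$. So $\lambda_i=0$ in $H_1(X;\Q)$, and $Y$ is a rational homology sphere. To \emph{erase} $c_i$ is to attach a 2-handle along it. This gives a balanced pair whose link is $L\setminus L_i$.

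A symmetric union $K$ determines a balanced pair: $E$ is the double branched cover of $B_L\setminus\bigcup\operatorname{int}B_i$, and $A_i$ covers $\partial B_i\cap B_L$. The circle $\gamma_i$ lifts to two copies of $\lambda_i$. By the Montesinos trick \cite{Mo75}, $\Sigma(K)=Y$ for the appropriate convention on the sign of a half twist, which we adopt.

\begin{definition}\label{gons}
A \emph{$j$-gon} is a properly embedded disk in $E$ whose boundary is essential in $F$ and meets $c$ transversely in $j$ points. A 2-gon is \emph{mixed} if it meets two different components of $c$, and \emph{pure} otherwise. A pair, or a symmetric union diagram, is \emph{reduced} if it has no 1-gon and no mixed 2-gon.
\end{definition}

A 1-gon doubles to a disk in $X$ bounded by some $\lambda_i$, and a mixed 2-gon doubles to an annulus between $\lambda_i$ and $\lambda_j$. Thus a diagram is reduced whenever $X$ is hyperbolic. A 0-gon or a pure 2-gon separates $E$, because $c$ generates $H_1(E;\Z/2)$.

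When we cut $E$ along a 2-gon $\delta$, we close up the arcs of $c$ by an arc in each copy of $\delta$. After cutting along a 0-gon or a 2-gon, any disk can be isotoped off the two copies without changing the number of points in which it meets each curve. Therefore
\begin{equation}\label{scar}
\text{every $j$-gon of the cut manifold gives a $j$-gon of $(E,c)$.}
\end{equation}

\begin{lemma}\label{moves}
Let $(E,c)$ be balanced.
\begin{enumerate}
\item If a 1-gon meets $c_1$, then $L_1$ is a split unknot, and erasing $c_1$ does not change $Y$.
\item If a mixed 2-gon meets $c_1$ and $c_2$, and $n_1+n_2\ne0$, then erasing $c_2$ and giving $c_1$ the weight $n_1+n_2$ does not change $Y$. If $(E,c)$ has no 1-gon, neither does the new pair.
\item A 0-gon cuts $(E,c)$ into two balanced pairs of positive genus, and $Y$ is the connected sum of their filled manifolds. Both are reduced if $(E,c)$ is.
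\end{enumerate}
\end{lemma}

\begin{proof}
Double the disk. In (1) we get a disk bounded by $\lambda_1$. In (2) we find that $L_1$ and $L_2$ are parallel as framed curves, so their surgeries combine; the new pair is $E$ cut along the 2-gon. In (3) we get a separating sphere. Each side has at least as many curves as its genus, so each is balanced. The remaining assertions follow from \eqref{scar}.
\end{proof}

\begin{lemma}\label{unlink}
If $L$ is an unlink, then $K$ is a trivial union of $J$. In particular this holds if every $c_i$ can be erased by repeated use of Lemma \ref{moves}(1).
\end{lemma}

\begin{proof}
The $2k$ lifts of the $\gamma_i$ are null-homotopic in $X$ and are freely permuted by the covering involution. By the equivariant Dehn lemma \cite{MY81} they bound disjoint disks permuted by the involution. So the $\gamma_i$ bound disjoint disks in $X_0=S^3\setminus(K\cup\bigcup\operatorname{int}B_j)$. In general position the $i$th disk meets $\mathcal S$ in one arc and some circles. That arc and $\gamma_i\cap B_L$ form a simple closed curve which is null-homotopic in $X_0$, and hence, by folding, in $X_0\cap B_L$. By Dehn's lemma these curves bound disjoint disks in $X_0\cap B_L$.

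Double these disks and add the horizontal disks of the $B_i$. We obtain $k$ disjoint $\tau$-invariant spheres, each meeting $J\#-J$ in two points. They decompose $J$ as $J_0\#\cdots\#J_k$, and $J\#-J$ as the sum of the knots $J_l\#-J_l$. Inserting a half twist in $B_i$ reglues the $i$th sphere by a rotation exchanging the two points. Its only effect is to reverse the summands on one side.
\end{proof}

\begin{remark}
Reversals do occur, even for $k=1$. The knot $8_{17}$ is negative amphichiral and not invertible. For $J=8_{17}\#8_{17}$, the knot $J\#-J$ is a sum of four equal oriented knots, and a nugatory crossing on the axis between the two summands of $J$ reverses two of the four. If all $n_i$ are even, the proof gives $K=J\#-J$.
\end{remark}

\subsection{The Cheeger--Gromov invariant}
For a group $G$, let $\N G$ be its von Neumann algebra and $\U G$ the algebra of affiliated operators. We refer to \cite[Chapter 8]{Lu02} and \cite[Section 5]{COT03} for the following facts. The ring $\U G$ is von Neumann regular. Homology of compact manifolds with coefficients in $\U G$ is finitely generated projective, commutes with induction to a larger group, and satisfies duality as over a field. Finitely generated projective modules have a faithful real dimension, which classifies them when $\N G$ is a factor. Hermitian forms on them have a real signature $\sign^{(2)}$. If $g\in G$ has infinite order, then $g-1$ is invertible in $\U G$. Consequently circles, tori and Seifert manifolds whose fibers have infinite order in $G$ are \emph{acyclic} over $\U G$.

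For a closed oriented 3-manifold $M$ and $\varphi\colon\pi_1M\to G$, the invariant $\rho(M,\varphi)$ of \cite{CG85} is the difference between the $\eta$-invariant of $M$ and the $L^2$ $\eta$-invariant of the associated cover. It is independent of the metric, changes sign with the orientation, and is unchanged when $G$ is embedded in a larger group. If $W$ is a compact oriented 4-manifold over $G$ with boundary components $M_j$, then
\begin{equation}\label{APS}
\sum_j\rho(M_j,\varphi_j)=\pm\bigl(\sign^{(2)}W-\sign W\bigr),
\end{equation}
with a universal sign, where $\sign^{(2)}W$ is the signature of $H_2(W;\U G)$; see \cite{COT03}. We put $\rho(M)=\rho(M,\mathrm{id})$ and $\rho(K)=\rho(\Sigma(K))$. Applying \eqref{APS} to the trace of a 1-handle shows that $\rho(M)$ is additive under connected sum. Amphichiral knots, and trivial unions in particular, have $\rho=0$.

Let $S$ be a compact oriented surface. Let $M$ be obtained from $S\times S^1$ by filling each boundary torus along $\alpha_js_j+\beta_jf$ with $\alpha_j>0$, where $s_j$ is the section, $f$ is the fiber, and $(s_j,f)$ is a positive basis. Put
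\[
e=\sum\frac{\beta_j}{\alpha_j},\qquad \eta_0=\frac e3-\sgn(e)-4\sum s(\beta_j,\alpha_j),
\]
where $s$ is the Dedekind sum. Assume that the base orbifold is good, with Euler characteristic $\chi$. The next lemma also fixes our choice of the overall sign of $\rho$.

\begin{lemma}\label{Seifert}
If $\varphi(f)$ has infinite order, then $\rho(M,\varphi)=\eta_0$. If $\chi>0$ and $e\ne0$, then $\rho(M)=\eta_0+\chi^2/6e$.
\end{lemma}

\begin{proof}
Give $M$ a locally homogeneous circle-invariant metric with base of area $a$ and fibers of length $2\pi r$, and let $x=\pi r^2/a$. Ouyang's formula \cite{Ou94} (see also \cite{BHR07}), written in our conventions, says that up to a universal sign its $\eta$-invariant is
\[
\eta_0+\tfrac23e\,(x\chi-x^2e^2).
\]
Suppose $\varphi(f)$ has infinite order. As $r\to0$ the volume tends to zero. The associated covers are free $\mathbb R$-bundles over a fixed cover of the base, and so have uniformly bounded geometry. By \cite{CG85} the $L^2$ $\eta$-invariant is then bounded by a constant times the volume, and the first claim follows. In the second case the round metric corresponds to $x=\chi/2e^2$, and its universal cover has $\eta=0$.
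\end{proof}

As a check on the signs, the invariants $(3,1),(3,1),(1,-1)$ describe a lens space of order 3, and the lemma gives the expected value $\frac29=4s(1,3)$. Since $s(1,n)=(n-1)(n-2)/12n$ for $n>0$, we record that
\begin{equation}\label{values}
\eta_0=\tfrac13\bigl(n+\tfrac1n\bigr)\ \text{ for the filling }ns-f,\qquad
\eta_0=\tfrac n3-\sgn(n)\ \text{ for the filling }s+nf,
\end{equation}
when there is a single filling and $n\ne0$.

\section{The case where there are no small disks}\label{S3}

Until Subsection \ref{S3.4}, $(E,c)$ is a pair of positive genus satisfying one of the following:
\begin{itemize}
\item[(a)] $n_0\ge3$, and there is no $j$-gon with $j\le2$;
\item[(b)] $F$ is incompressible in $E$.
\end{itemize}
In both cases the components of $P$ are $\pi_1$-injective in $E$, so each $c_i$ has infinite order in $\pi_1E$.

\subsection{Short loops}
We use the loop theorem in the following form \cite[Chapter 4]{He76}: a singular disk in general position whose boundary is essential in $F$ can be replaced by an embedded one, with essential boundary, lying in the union of its image and any neighborhood of its singular set. We may keep the singular set away from $c$. So in case (a), an essential loop in $F$ which is null-homotopic in $E$ crosses $c$ at least three times.

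\begin{lemma}\label{short}
If a loop in $X$ crosses $P$ fewer than $2n_0$ times and is null-homotopic in $Y$, then it is null-homotopic in $X$.
\end{lemma}

\begin{proof}
Choose a null-homotopy $g\colon\mathbb D\to Y$ for which $g^{-1}(\bigcup V_i)$ consists of as few disks as possible, each mapped to a meridian disk meeting $\partial P$ minimally. Call these disks vertices, and suppose there is at least one. Make $g$ transverse to $P$, and call the arcs of $g^{-1}(P)$ edges. A vertex mapped to $V_i$ has valence $2|n_i|$. The corners between its edges map to spanning arcs of $A_i$ or $\bar A_i$.

First, no edge with both ends at vertices maps to a path which is homotopic in $P$, relative to its endpoints, into $\partial P$. Otherwise both ends lie on one circle of $\partial P$, in some $T_i$, and the oriented vertex boundaries cross this circle in opposite directions there. A meridian of $V_i$ always crosses it in the same direction. So the two vertices are distinct and oppositely oriented. The loop surrounding them and the edge is then homotopic in $X$ to a trivial loop in $T_i$, contrary to minimality.

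Consider the graph formed by the vertices and the edges with both ends at vertices. Let $\Lambda$ be a component whose bounded complementary regions contain no vertices. The boundary of such a region maps to a loop in $\partial E$ or $\partial\bar E$, say in $F=\partial E$, which crosses $c$ once for each corner. This loop is null-homotopic in $X$, and hence in $E$ by folding. It is essential in $F$. Indeed, otherwise it would lift to a closed path in the tree dual to the preimage of $c$ in the universal cover of $F$, and a backtrack of this path would give an edge of the kind just excluded. So every bounded region has at least three sides in case (a), and there are no bounded regions in case (b).

Let $\Lambda$ have $v$ vertices and $w$ edges. Euler's formula gives $w\le3v-3$ in case (a) and $w=v-1$ in case (b). The number of edges from $\Lambda$ to $\partial\mathbb D$ is at least $2n_0v-2w$. This is at least $(2n_0-6)v+6$ in case (a) and $(2n_0-2)v+2$ in case (b). Both are at least $2n_0$, a contradiction.
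\end{proof}

\begin{corollary}\label{inject}
The groups $\pi_1E$ and $\pi_1\bar E$ inject into $\pi_1Y$, and each $\mu_i$ has infinite order in $\pi_1Y$. If $P$ is connected, then
\begin{equation}\label{words}
\bar g_1h_1\cdots\bar g_jh_j\ne1\ \text{ in }\pi_1Y\quad\text{for }1\le j<n_0\text{ and }g_l,h_l\in\pi_1E\setminus\pi_1P.
\end{equation}
\end{corollary}

Here $\bar g$ is the mirror copy of $g$. The last assertion holds because the word is reduced in $\pi_1X=\pi_1E*_{\pi_1P}\pi_1\bar E$ and is represented by a loop crossing $P$ exactly $2j$ times.

\subsection{An inequality for signatures}
In this subsection a bar denotes a second embedding, never complex conjugation.

\begin{lemma}\label{operator}
Let $\Pi\le H\le\Gamma$ be groups, and let $g\mapsto\bar g$ be a second embedding of $H$ in $\Gamma$ which is the identity on $\Pi$. Suppose that $\bar g_1h_1\cdots\bar g_jh_j\ne1$ whenever $1\le j<n$ and $g_l,h_l\in H\setminus\Pi$. Then every self-adjoint $a\in M_m(\U H)$ satisfies
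\[
|\sign^{(2)}(a-\bar a)|\le m/n.
\]
\end{lemma}

\begin{proof}
Normalize the trace by $\tr1=m$. Cutting off the spectrum of $a$ outside a large interval changes $a-\bar a$ by an operator whose range has small dimension. So we may assume that $a$ is bounded. Let $\mathbb E$ be the trace-preserving conditional expectation from $\mathcal M=M_m(\N H)$ onto $\mathcal B=M_m(\N\Pi)$. Fix $\varepsilon>0$ and put $x=a+i\varepsilon$.

We first center $x$ over $\mathcal B$. For $z\in\mathcal B$ with $\Im z>0$, let $h(z)=\mathbb E[(x+z)^{-1}]^{-1}-z$. In block form on $L^2(\mathcal B)\oplus L^2(\mathcal B)^\perp$ the operator $z$ is diagonal, and the Schur complement formula gives
\[
h(z)=x_{11}-a_{12}(x_{22}+z)^{-1}a_{12}^*.
\]
Hence $\Im h(z)\ge\varepsilon$ and $\|h(z)\|\le C:=\|x\|+\|a\|^2/\varepsilon$. The antiholomorphic map $\Theta(z)=-h(z)^*$ therefore sends the bounded domain $\{\Im z>\varepsilon/2,\ \|z\|<C+1\}$ to a subset at positive distance from its complement. By the Earle--Hamilton theorem \cite{EH70}, a holomorphic map with this property has a unique fixed point. So $\Theta\circ\Theta$ has a unique fixed point $z$, and uniqueness forces $\Theta(z)=z$. In other words, $\mathbb E[(x+z)^{-1}]=(2i\Im z)^{-1}$.

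Put $p=(\Im z)^{-1/2}$, $y=p(x+\Re z)p$ and $w=(y-i)(y+i)^{-1}$. Then $\|w\|<1$. Since $y+i=p(x+z)p$, we have $\mathbb Ew=1-2i\,\mathbb E[(y+i)^{-1}]=0$. As $\bar z=z$,
\begin{align*}
p\bigl(2\varepsilon-i(a-\bar a)\bigr)p&=-i(y-\bar y^*)\\
&=(1+w)(1-w)^{-1}+(1-\bar w^*)^{-1}(1+\bar w^*)\\
&=2(1-\bar w^*)^{-1}(1-\bar w^*w)(1-w)^{-1}.
\end{align*}
For operators $O$ with positive real part we use the principal logarithm; along a path, $(\tr\log O)'=\tr(O^{-1}O')$. Deforming $p$ to $1$ through its powers shows that the factors $p$ do not affect $\Im\tr\log$. Deforming $w$ linearly to $0$ shows that $\tr\log$ is additive on the last product. The outer factors contribute complex conjugate numbers. Thus, with $v=\bar w^*w$,
\begin{equation}\label{logs}
\Im\tr\log\bigl(2\varepsilon-i(a-\bar a)\bigr)=\Im\tr\log(1-v).
\end{equation}

Since $\mathbb Ew=0$, the operator $w$ is a bounded $*$-strong limit of matrices over $\mathbb CH$ supported in $H\setminus\Pi$. The hypothesis then gives $\tr v^j=0$ for $1\le j<n$. Let $\sigma$ be the probability measure on $[0,1]$ with density
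\[
\tfrac1m\Re\tr\bigl[(1+e^{-2\pi i\theta}v)(1-e^{-2\pi i\theta}v)^{-1}\bigr].
\]
Then $\int e^{2\pi ij\theta}d\sigma=\frac1m\tr v^j$ for $j\ge0$. So $\sigma$ agrees with Lebesgue measure on trigonometric polynomials of degree less than $n$, and
\[
\Im\tr\log(1-v)=m\pi\int_0^1(\theta-\tfrac12)\,d\sigma.
\]
By Vaaler's theorem \cite[Theorem 18]{Va85}, the function $\theta-\frac12$ on $(0,1)$ lies between two trigonometric polynomials of degree less than $n$ whose means are $\pm\frac1{2n}$. So both sides of \eqref{logs} have absolute value at most $m\pi/2n$. As $\varepsilon\to0$, the left side tends to $-\frac\pi2\sign^{(2)}(a-\bar a)$.
\end{proof}

\subsection{The basic estimate}\label{S3.3}

\begin{proposition}\label{basic}
If $(E,c)$ is balanced and satisfies (a) or (b), then
\[
\Bigl|\,3\rho(Y)-\sum_{i=1}^k\bigl(n_i+\tfrac1{n_i}\bigr)\Bigr|\le\frac{3(k-1)}{n_0}.
\]
\end{proposition}

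\begin{proof}
Write $\Pi=\pi_1P$, $H=\pi_1E$, $\Gamma=\pi_1Y$ and $m=k-1$.

\emph{Step 1: a cobordism.} Shrink $E$ and $\bar E$ along collars so that they are disjoint in $Y$. The rest of $Y$ is $F\times I$, with a neighborhood of each $c_i\times\{\frac12\}$ replaced by $V_i$. Attach $E\times I$ to $Y\times I$ along these copies of $E$ and $\bar E$ in $Y\times\{1\}$. This gives a cobordism $W$ from $Y$ to a manifold $N$, which is $F\times S^1$ with the same replacements. Thus
\[
N=(P\times S^1)\cup C_1\cup\dots\cup C_k,
\]
where $C_i$ is the modified $A_i\times S^1$ and is Seifert fibered by copies of $\mu_i$. By Corollary \ref{inject},
\[
G=\pi_1W=\langle\,\Gamma,t\mid tgt^{-1}=\bar g\ \text{ for }g\in H\,\rangle
\]
is an HNN extension, so it contains $\Gamma$. The element $t$ is represented by the circle factor of $P\times S^1$ and commutes with $\Pi$. The map $G\to\Z$ killing $\Gamma$ sends $t$ to $1$, and $\mu_i$ has infinite order. So the tori $\partial P\times S^1$ are $\pi_1$-injective in $W$, and $N$ is acyclic over $\U G$.

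\emph{Step 2: splitting $N$.} For each $i$, attach $(T^2\times I)\times I$ to $W$ along neighborhoods of the two tori $\partial A_i\times S^1$, matching them by the reflection of $A_i$ in $c_i$. The result is a cobordism $W'$ from $Y$ to
\[
(F\times S^1)\sqcup N_1\sqcup\dots\sqcup N_k,
\]
where $N_i$ is $C_i$ with its two boundary tori identified. The group $\pi_1W'$ is an iterated HNN extension of $G$, so it contains $G$. Since the tori are acyclic, $\sign^{(2)}W'=\sign^{(2)}W$.

The group $H_2(W,Y;\Q)=H_1(E;\Q)$ is spanned by the images of the tori $c_i\times S^1\subset F\times S^1$. The $i$th summand $H_1(T^2;\Q)$ of $H_2(W',W;\Q)$ is also spanned by the images of two tori in $\partial W'$. One is a vertical torus in $N_i$ crossing the handle once. The other is $d_i\times S^1$, where $d_i\subset F$ meets $c$ in a single point of $c_i$. So $H_2(W';\Q)$ comes from the boundary, and $\sign W'=0$.

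The manifold $N_i$ is a filling of $(\text{punctured torus})\times S^1$, with positive basis $(s,f)=(-\lambda_i,\mu_i)$, along the slope $n_is-f$. By Lemma \ref{Seifert} and \eqref{values}, its $\rho$-invariant over $\pi_1W'$ is $\frac13(n_i+\frac1{n_i})$. That of $F\times S^1$ is zero. So \eqref{APS} gives
\begin{equation}\label{defect}
\rho(Y)-\frac13\sum\bigl(n_i+\tfrac1{n_i}\bigr)=\pm\sign^{(2)}W.
\end{equation}

\emph{Step 3: the intersection form.} We use coefficients in $\U G$. Turned upside down, $W$ is $N\times I$ with $E\times I$ attached along $F\times I\subset N$. As $N$ is acyclic, $H_2(W)\cong H_2(E,F)$. The boundary map sends this module onto
\[
\mathcal L=\ker\bigl(H_1(F)\to H_1(E)\bigr).
\]
The annuli $A_i$ and their boundaries are acyclic. So $H_1(F)=H_1(P)$, and the intersection form $\omega$ on $H_1(P)$ is nonsingular. By duality $\mathcal L=\mathcal L^\perp$. If $k=1$, then $H_1(P)=0$, so $H_2(W)$ is the image of $H_2(E)$ and comes from $Y$. Then $\sign^{(2)}W=0$ and we are done. Assume $k\ge2$.

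Let $\xi,\xi'\in H_2(E,F)$ have boundaries $x,x'$, represented by cycles in $P$. Place $\xi$ and $\xi'$ at different levels of $E\times I$, and close them up by 2-chains of $N$ at different depths of $N\times I$. Up to a fixed sign, their intersection number is that of $x$ with a 2-chain in $N$ bounded by a parallel copy of $x'$. Since $t$ commutes with $\Pi$, it acts on the chains of $P$ by multiplying coefficients on the left. Sweeping a cycle once around $P\times S^1$ gives a 2-chain whose boundary is $t^{\pm1}-1$ times that cycle. So we may take the 2-chain swept out by $(t^{\pm1}-1)^{-1}x'$. Put $b=(t-1)^{-1}$. We have $(t^{-1}-1)^{-1}=-1-b$ and $\omega(x,x')=0$. Hence, up to a fixed sign, the intersection form of $W$ is pulled back from the form
\[
(x,x')\longmapsto\omega(x,bx')\qquad\text{on }\mathcal L.
\]

We now choose coordinates. The form $\omega$ is induced from $H_1(P;\U\Pi)$, which has dimension $-\chi(P)=2m$, and $\mathcal L$ is induced from a Lagrangian $\mathcal L_H\subset H_1(P;\U H)$. So the Hermitian form $i\omega$ has signature zero. As $\Pi$ is free and nonabelian, $\N\Pi$ is a factor, and $i\omega$ is isometric over $\U\Pi$ to $\operatorname{diag}(1_m,-1_m)$. The Lagrangian $\mathcal L_H$ has dimension $m$ and meets neither definite summand. It is therefore the graph of a unitary $u\in M_m(\N H)$. Multiplying one set of coordinates by a unit complex number, we may assume that $1$ is not an eigenvalue of $u$. The Cayley transform then gives coordinates, defined over $\U\Pi$, in which
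\[
\omega\bigl((v,w),(v',w')\bigr)=v^*w'-w^*v',\qquad\mathcal L=\{(v,av)\},
\]
for a self-adjoint $a\in M_m(\U H)$. In these coordinates $t$ acts by left multiplication, so our form has matrix $ba-ab$. Using $tat^{-1}=\bar a$ and $b^*=-tb$, we find
\[
ba-ab=b(at-ta)b=-b\,(a-\bar a)\,b^*.
\]
Thus $\sign^{(2)}W=\pm\sign^{(2)}(a-\bar a)$. By \eqref{words} and Lemma \ref{operator}, this has absolute value at most $m/n_0$. Now apply \eqref{defect}.
\end{proof}

\begin{remark}
Case (b) allows small twist numbers. If $F$ is incompressible and the $n_i$ have the same sign, the proposition shows that $K$ is chiral whenever $n_0\ge2$ or $k\le2$.
\end{remark}

\subsection{One twist region}\label{S3.4}

\begin{proposition}\label{one}
Let $(E,c)$ be a balanced pair with $k=1$, weight $n$, and no 1-gon. Then $3\rho(Y)=n+\frac1n-\sgn(n)\epsilon$, with $\epsilon$ as in Theorem \ref{D}. In particular $\rho(Y)$ is nonzero and has the sign of $n$.
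\end{proposition}

\begin{proof}
If $F$ is incompressible, Proposition \ref{basic} gives the formula with $\epsilon=0$. Otherwise $E$ is the connected sum of a solid torus and a closed manifold $E_0$. The summands $E_0$ and $-E_0$ of $Y$ cancel in $\rho$, so we may assume that $E$ is a solid torus. The curve $c$ winds around it $q$ times. Here $q$ is odd because $c$ generates $H_1(E;\Z/2)$, and $q\ne1$ because there is no 1-gon.

The double $X$ is Seifert fibered over a disk, with fiber $\mu$ and invariants $(q,p),(q,-p)$. The corresponding section has boundary the rational longitude $\lambda$, and $Y$ is the filling along $ns-f$. The first two Dedekind sums cancel, so $\eta_0=\frac13(n+\frac1n)$ and $e=-\frac1n$. Moreover $\chi=\frac2q+\frac1{|n|}-1$. If $\chi\le0$, the fiber has infinite order and $\epsilon=0$ by Lemma \ref{Seifert}. If $\chi>0$, the same lemma gives $\epsilon=|n|\chi^2/2$. This happens only if $|n|=1$, when $\epsilon=2/q^2\le\frac29$, or if $(|n|,q)=(2,3)$, when $\epsilon=\frac1{36}$.
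\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{unlink} there is no 1-gon, so Proposition \ref{one} gives the formula. In particular $\rho(K)\ne0$, so $K$ is not a trivial union of any knot, and the formula applies to all its diagrams with one region. The sets of possible values for different $n$ are disjoint.
\end{proof}

\section{The case where there are small disks}\label{S4}

Lemma \ref{moves} removes 0-gons, 1-gons and mixed 2-gons. It remains to deal with pure 2-gons. We show that they give incompressible tori, and that twisting along such a torus changes $\rho$ linearly.

\subsection{Cutting along a pure 2-gon}
In this subsection $(E,c)$ is a reduced pair with no 0-gon, not necessarily balanced. Suppose $\delta$ is a pure 2-gon meeting $c_1$. It cuts $(E,c)$ into $(E',c')$ and $(E'',c'')$, both of smaller positive genus, and it splits $c_1$ into curves $r'\subset c'$ and $r''\subset c''$.

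The curves $c'$ generate $H_1(E';\Z/2)$, since they are the projections of the $c_i$ to this summand of $H_1(E;\Z/2)$. They are also essential. Otherwise an innermost inessential one would be $r'$, and pushing $\partial\delta$ across the disk it bounds would turn $\delta$ into a 0-gon. So $(E',c')$ and $(E'',c'')$ are pairs. By \eqref{scar} they are reduced and have no 0-gons.

After a 2-handle is attached along $c_1$, the disk $\delta$ closes up to an annulus $R$ containing the cocore as a spanning arc. The resulting manifold is $E'\cup_RE''$, with $R$ a neighborhood of $r'$ on one side and of $r''$ on the other. Let $Y'$ and $Y''$ be the doubles associated with the two pairs, with all tori filled except those of $r'$ and $r''$. Let $T$ be the double of $R$ and $Y^0=Y'\cup_TY''$. Then $Y$ is $\frac1{n_1}$-surgery on the essential curve $L_1\subset T$ given by the double of the cocore, with the framing given by $T$. Equivalently, $Y$ is obtained by regluing $Y'$ and $Y''$ by a power of the Dehn twist along $L_1$.

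\begin{lemma}\label{torus}
If $n_0\ge3$, then each $\mu_i$ has infinite order in $\pi_1Y$, and for every pure 2-gon the torus $T$ is $\pi_1$-injective in $Y'$ and $Y''$.
\end{lemma}

\begin{proof}
We induct on the genus of $F$. If there is no 2-gon, Corollary \ref{inject} applies. Otherwise cut along one as above, and let $(\mu,\lambda)$ be the basis of $\partial Y'$. Give $r'$ any weight $d\ge3$. By induction, $\mu$ and the other curves of $c'$ have infinite order in the filling of $Y'$ along $\mu+d\lambda$.

Suppose $\mu^\alpha\lambda^\beta=1$ in $\pi_1Y'$ with $(\alpha,\beta)\ne(0,0)$. Choose $d$ with $\beta\ne\alpha d$. In the filling, $\mu=\lambda^{-d}$ and $\lambda^{\beta-\alpha d}=1$, so $\mu$ has finite order, a contradiction. Thus $T$ is $\pi_1$-injective in $Y'$, and likewise in $Y''$. So $\pi_1Y'$ and $\pi_1Y''$ inject into $\pi_1Y$, and $\mu_i$ has infinite order for $i\ne1$. Finally, $\mu_1=\lambda_1^{-n_1}$, and $\lambda_1$ is isotopic to an essential curve on $T$.
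\end{proof}

\begin{lemma}\label{erase}
If $(E,c)$ is balanced and a pure 2-gon meets $c_1$, then the pair obtained by erasing $c_1$ is reduced.
\end{lemma}

\begin{proof}
Suppose not. Choose a 1-gon or mixed 2-gon $\Delta$ in $E'\cup_RE''$ meeting $R$ in as few components as possible. Note that a disk meeting some curve exactly once automatically has essential boundary. The annulus $R$ is incompressible, since $E'$ and $E''$ have no 0-gons. So $\Delta\cap R$ contains no circles. If it contained an arc inessential in $R$, boundary compression along an outermost one would give two disks. One of them would be a 1-gon or a mixed 2-gon with fewer intersections. So all arcs span $R$.

If there are no arcs, $\Delta$ itself lies in $E'$ or $E''$. Otherwise some outermost subdisk of $\Delta$ meets $c_2\cup\dots\cup c_k$ at most once, and it meets $r'$ or $r''$ exactly once. In either case one of $(E',c')$ and $(E'',c'')$ is not reduced, a contradiction.
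\end{proof}

\subsection{Twisting along a torus}

\begin{lemma}\label{twist}
Let $Y_0=Y'\cup_TY''$ be a rational homology sphere, where $T$ is a $\pi_1$-injective torus. Let $\ell\subset T$ be an essential curve whose framing by $T$ has rational self-linking zero. If $Y_n$ is $\frac1n$-surgery on $\ell$ in this framing, then $\rho(Y_n)=\rho(Y_0)+n/3$.
\end{lemma}

\begin{proof}
Let $M_n$ be $\frac1n$-surgery on $\ell\times\{\mathrm{pt}\}\subset T\times S^1$. It is a circle bundle over a torus with fiber $\ell$, obtained by the filling $s+nf$. So $\rho(M_n)=\frac n3-\sgn(n)$ by Lemma \ref{Seifert} and \eqref{values}.

Attach $(T\times I)\times I$ to $Y_n\times I$ along collars of $\partial Y'$ and $\partial Y''$. This gives a cobordism $W_n$ from $Y_n$ to $Y_0\sqcup M_n$. Its group is an HNN extension of $\pi_1Y_n$. Viewed from the other end, it is the amalgam of $\pi_1Y_0$ and $\pi_1M_n$ along $\pi_1T$. So all three boundary groups inject. As $T$ is acyclic, $\sign^{(2)}W_n=0$, and \eqref{APS} gives
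\begin{equation}\label{step}
\rho(Y_n)-\rho(Y_0)=\rho(M_n)\pm\sign W_n.
\end{equation}
Since $H_2(W_n,Y_n;\Q)=H_1(T;\Q)$, we have $|\sign W_n|\le2$. Thus $\rho(Y_n)-\rho(Y_0)=n/3+O(1)$.

It remains to see that the left side of \eqref{step} is linear in $n$. By Wall's nonadditivity theorem \cite{Wa69}, $\sign W_1$ depends only on $\ell$ and on the kernels of the maps from $H_1(T;\Q)$ to $H_1(Y';\Q)$ and $H_1(Y'';\Q)$. These kernels are complementary lines. The self-linking of $\ell$ is a nonzero multiple of the product of its two coordinates in them, so $\ell$ spans one kernel, say that of $Y''$. Twisting along $\ell$ preserves this line. So, identifying $T$ with $\partial Y'$, these data are the same for every $Y_j$ as for $Y_0$. Applying \eqref{step} to $Y_j$ with $n=1$ shows that $\rho(Y_{j+1})-\rho(Y_j)$ is independent of $j$.
\end{proof}

\subsection{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

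\begin{proposition}\label{general}
Let $(E,c)$ be balanced and reduced, with all $|n_i|\ge n\ge3$. Then there is a subset $I\subset\{1,\dots,k\}$ such that
\[
\Bigl|\,3\rho(Y)-\sum_{i=1}^kn_i-\sum_{i\in I}\frac1{n_i}\Bigr|\le\frac{3\max(|I|-1,0)}{n}.
\]
\end{proposition}

\begin{proof}
We induct on $k$. If $k=0$, then $Y$ is a double and $\rho(Y)=0$. If there is a 0-gon, apply the inductive hypothesis to the two pairs of Lemma \ref{moves}(3), and take the union of their subsets.

Suppose there is no 0-gon but there is a pure 2-gon, meeting $c_1$ say. By Lemma \ref{erase}, erasing $c_1$ gives a reduced balanced pair, whose filled manifold is $Y^0$. The torus $T$ is $\pi_1$-injective in $Y^0$ by Lemma \ref{torus}. The framing of $L_1$ by $T$ is $\lambda_1$, which vanishes in $H_1(X;\Q)$. So Lemma \ref{twist} gives $3\rho(Y)=3\rho(Y^0)+n_1$, and we take the subset provided for $Y^0$.

In the remaining case there is no $j$-gon with $j\le2$. Proposition \ref{basic} then applies, with $I=\{1,\dots,k\}$.
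\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $n=n_0$ in Proposition \ref{general}. We get
\[
\Bigl|3\rho(K)-\sum n_i\Bigr|\le\frac{k}{n_0}+\frac{3(k-1)}{n_0}=\frac{4k-3}{n_0}.
\]
If $\rho(K)=0$ and $n_0\ge4k-2$, then the integer $\sum n_i$ has absolute value less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $K$ is amphichiral, so that $\rho(K)=0$, and that $K$ is not a trivial union of $J$. If there is a 1-gon, erase the curve it meets. By Lemma \ref{unlink} the remaining pair has no 1-gon, and Proposition \ref{one} gives $\rho(K)\ne0$. So there is no 1-gon. If there is a mixed 2-gon, then Lemma \ref{moves}(2) and Proposition \ref{one} force $n_1+n_2=0$.

Otherwise the pair is reduced, and we apply Proposition \ref{general} with $n=4$. If $I$ is empty, then $n_1+n_2=0$. If $I=\{j\}$, then $n_1+n_2+\frac1{n_j}=0$, which is impossible. If $I=\{1,2\}$, then
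\[
\frac{15}{16}\,|n_1+n_2|\le|n_1+n_2|\,\Bigl|1+\frac1{n_1n_2}\Bigr|\le\frac34,
\]
so again $n_1+n_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A trivial union is amphichiral. Suppose $K$ is not a trivial union of $J$. After mirroring we may assume that the $n_i$ are positive, and it suffices to show that $\rho(K)>0$. For $k=1$ this is Theorem \ref{D}, so assume that all $n_i\ge3$.

Erase curves by Lemma \ref{moves}(1) until there is no 1-gon. By Lemma \ref{unlink} at least one curve remains. Then apply Lemma \ref{moves}(2) until there is no mixed 2-gon. We obtain a reduced balanced pair with $k'\ge1$ curves, all of weight at least $3$, whose filled manifold is still $\Sigma(K)$. Proposition \ref{general} with $n=3$ gives
\[
3\rho(K)\ge3k'-(k'-1)>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{BMS17}

\bibitem[BMS17]{BMS17} S. Belinschi, T. Mai and R. Speicher, \emph{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. 732 (2017).

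\bibitem[BHR07]{BHR07} O. Biquard, M. Herzlich and M. Rumin, \emph{Diabatic limit, eta invariants and Cauchy--Riemann manifolds of dimension 3}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[BKN26]{BKN26} M. Boileau, T. Kitano and Y. Nozaki, \emph{A ribbon knot which is not a symmetric union}, arXiv:2606.02968.

\bibitem[BF24]{BF24} V. Brejevs and P. Feller, \emph{The twisting number of a ribbon knot is bounded below by its doubly slice genus}, arXiv:2404.07619.

\bibitem[CG85]{CG85} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985).

\bibitem[CHH12]{CHH12} T. Cochran, S. Harvey and P. Horn, \emph{Higher-order signature cocycles for subgroups of mapping class groups and homology cylinders}, Int. Math. Res. Not. (2012).

\bibitem[COT03]{COT03} T. Cochran, K. Orr and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003).

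\bibitem[EH70]{EH70} C. Earle and R. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. 16 (1970).

\bibitem[He76]{He76} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, 1976.

\bibitem[Ka86]{Ka86} T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986).

\bibitem[KT57]{KT57} S. Kinoshita and H. Terasaka, \emph{On unions of knots}, Osaka Math. J. 9 (1957).

\bibitem[Ko21]{Ko21} F. C. K\"ose, \emph{On amphichirality of symmetric unions}, arXiv:2111.08765.

\bibitem[La00]{La00} C. Lamm, \emph{Symmetric unions and ribbon knots}, Osaka J. Math. 37 (2000).

\bibitem[Lu02]{Lu02} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and K-Theory}, Springer, 2002.

\bibitem[MY81]{MY81} W. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981).

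\bibitem[MN92]{MN92} R. Meyerhoff and W. Neumann, \emph{An asymptotic formula for the eta invariants of hyperbolic 3-manifolds}, Comment. Math. Helv. 67 (1992).

\bibitem[MR90]{MR90} R. Meyerhoff and D. Ruberman, \emph{Cutting and pasting and the $\eta$-invariant}, Duke Math. J. 61 (1990).

\bibitem[Mo75]{Mo75} J. M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Ann. of Math. Studies 84, 1975.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, 2026, github.com/openai/math.

\bibitem[Ou94]{Ou94} M. Ouyang, \emph{Geometric invariants for Seifert fibred 3-manifolds}, Trans. Amer. Math. Soc. 346 (1994).

\bibitem[Ro93]{Ro93} X. Rong, \emph{The limiting eta invariants of collapsed three-manifolds}, J. Differential Geom. 37 (1993).

\bibitem[Ta15]{Ta15} T. Tanaka, \emph{The Jones polynomial of knots with symmetric union presentations}, J. Korean Math. Soc. 52 (2015).

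\bibitem[Tao19]{Tao19} R. Tao, \emph{Connected sums of knots do not admit purely cosmetic surgeries}, preprint, 2019.

\bibitem[Va85]{Va85} J. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985).

\bibitem[Wa69]{Wa69} C. T. C. Wall, \emph{Non-additivity of the signature}, Invent. Math. 7 (1969).

\end{thebibliography}

\end{document}
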